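\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Rt}{\mathfrak{R}}
\newcommand{\kos}{\mathsf{b}}
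\newcommand{\wh}{\widehat}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\ind}{\on{index}}
\newcommand{\AS}{\on{AS}}
\newcommand{\U}{\on{U}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\Pin}{\on{Pin}}

\begin{document}

\title[A fixed point formula for arbitrary compact groups]
{A fixed point formula for twisted loop groups of arbitrary
compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the indices of the reduced spaces of a loop group manifold
with proper moment map by a fixed point formula. The structure group is
any compact Lie group, and the loop group may be twisted. The symplectic
form may be replaced by a $\Spin_c$-structure of any non-degenerate level.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to remove the two main hypotheses from the
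following theorem of Alekseev, Meinrenken and Woodward \cite{AMW}. Let
$G$ be compact, connected and simply connected, and let $\wh M$ be a
pre-quantized Hamiltonian $LG$-manifold with proper moment map. Then the
index of each symplectic quotient of $\wh M$ is a finite sum of integrals
over fixed point sets in the compact manifold $M=\wh M/\Omega G$.

Our first result (Theorem \ref{thm:A}) removes all hypotheses on the
compact group. It applies to the gauge group of any principal $G$-bundle
over the circle, so $G$ may be disconnected, may have any fundamental
group, and the loop group may be twisted. Two new features appear. The
manifold $M$ need not be orientable, and the resulting signs change the
set of group elements that contribute. Also, stabilizers in the loop
group may be disconnected. The index of a reduced space then depends on
a representation of the stabilizer, and each component of the stabilizer
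gives its own fixed point sum.

Our second result (Theorem \ref{thm:B}) removes the symplectic form as
well. It applies, for the same class of groups, to any $\Spin_c$-structure
of non-degenerate level. Here the fixed point sum equals a sum of
indices of finitely many reduced spaces, at explicit points. If the
generic infinitesimal stabilizer is abelian, there is just one.

There has been much related work since \cite{AMW}. For simply connected
$G$, Meinrenken \cite{Me1} interpreted the formula in twisted
$K$-homology. He treated moduli spaces for connected semisimple groups by
passing to the universal cover \cite{Me2}. Loizides, Meinrenken and Song
\cite{LMS} constructed a finite-dimensional transversal in $\wh M$ with a
spinor module, for connected $G$ and possibly twisted loops. Loizides and
Song \cite{LS1,LS2} defined an $L^2$-index on the transversal and
localized it by Witten's deformation. The most general fixed point formula
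known to us is that of Loizides \cite{Lo}. It assumes that $G$ is simply
connected, and computes the $L^2$-index for spinor modules of positive
level and a large class of coefficients. Outside the case of \cite{AMW},
this index is related there to reduced spaces for large powers of a
pre-quantum bundle.

We take the transversal and the plan of localizing its index from these
papers. Theorem \ref{thm:B} is the loop group counterpart of a theorem of
Paradan and Vergne \cite{PV2}, and the inequality behind it is modeled on
theirs. Our class of groups is that of Freed, Hopkins and Teleman
\cite{FHT}, although we do not use twisted $K$-theory. We do not treat
orbifolds $M$, or coefficient bundles of higher rank on $\wh M$.

Section \ref{sec:loc} collects facts on localized indices for compact
groups. Section \ref{sec:loop} reviews twisted loop groups and their
actions. The two theorems are stated in Section \ref{sec:main} and proved
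in Section \ref{sec:proof}, with one analytic step left to the appendix.

\bigskip
\begin{center}{\bf Notation}\end{center}
\smallskip

The letter $G$ denotes a compact Lie group, and $B$ an invariant inner
product on $\g$. The identity component of a group $K$ is $K_0$. A weight
$\lambda$ of a torus gives the character
$(\exp\zeta)^\lambda=e^{2\pi i\lambda(\zeta)}$. Generating vector fields
are $\zeta_M(x)=\frac{d}{ds}|_{0}\exp(-s\zeta)x$. Bilinear forms on a
vector space are also viewed as maps to its dual. If $\beta$ generates an
orthogonal action on a real vector space $V$, then $\tau_\beta(V)$ is the
sum of the positive weights of $\beta$ on $V_\C$. Signs are chosen so
that at a dominant weight $\lambda$, the pre-quantum bundle of the
coadjoint orbit has weight $\lambda$ and the tangent weights are positive
roots.

\section{$\Spin_c$-indices of reduced spaces}\label{sec:loc}

\subsection{Spinor modules}
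A \emph{spinor module} for a Euclidean bundle of even rank is a
$\Z_2$-graded Hermitian bundle of irreducible Clifford modules, with
$c(v)^2=-|v|^2$. Spinor modules for two of $V'$, $V''$, $V'\oplus V''$
determine one for the third. A Hermitian bundle $V$ has the spinor module
$\wedge V$. A section $u$ of $V$ defines the Koszul class $\kos(u)$, given
by contraction with $u$ on $\wedge V^*$ and supported on the zeros of $u$.

A \emph{graded central extension} of a group is a central extension by
$\U(1)$ together with a homomorphism $g\mapsto|g|\in\Z_2$. When it acts on
a spinor module we require that $\U(1)$ act with weight one, that a lift
$\hat g$ have parity $|g|$, and that
$\hat g\,c(v)\,\hat g^{-1}=(-1)^{|g|}c(gv)$. Graded tensor products define
a product of such extensions. The basic example is $\Pin_c(V)\to\on O(V)$.
If $g,m\in\on O(V)$ commute and $g$ is even, then
\begin{equation}\label{eq:pin}
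\hat m^{-1}\hat g\,\hat m=(-1)^{|m|}\det(m|V^g)\,\hat g .
\end{equation}
Indeed, $\hat g$ acts through the spinor module of $V'=(V^g)^\perp$. There
it has non-zero supertrace, and conjugation by a lift of $m|V'$ multiplies
supertraces by $\det(m|V')$.

Let $\cS$ be a spinor module for a bundle $TF\oplus V$ over a manifold
$F$. Suppose that an even element $\hat g$ acts, fixing $F$, with $V^g=0$.
We write
\[
\AS(\cS,\hat g)=\zeta_F(\hat g)^{1/2}\,
\frac{\wh A(F)\,e^{\frac12c_1(\det\cS)}}{\mathcal D_\R(V,g)}
\]
for the Atiyah--Segal--Singer form, in the notation of \cite{AMW}. It is a
form twisted by the orientation bundle of $F$, whose sign is fixed by the
action of $\hat g$ on $\cS$ \cite[Chapter 6]{BGV}. In the complex case
$\cS=\wedge(TF\oplus V)\otimes L$ it equals
$\on{Td}(F)\on{Ch}(L,\hat g)/\on{Ch}(\wedge V^*,g)$.

\subsection{Localized indices}
Let a compact group $\Gamma$ act on a manifold $Z$ with a graded Clifford
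module $\E$. An equivariant map $\psi:Z\to\on{Lie}\Gamma$ defines a vector
field $\psi_Z(z)=\psi(z)_Z(z)$ and a symbol
\[
\sigma(\E,\psi)(z,v)=c\bigl(v-\psi_Z(z)\bigr),
\]
corresponding to the deformed Dirac operator $D-ic(\psi_Z)$. Let $P$ be a
compact, open, invariant subset of the zero set of $\psi_Z$. The symbol is
transversally elliptic near $P$, and we denote its index there by
$Q_\Gamma(\E,\psi,P)$. We use the homotopy, excision, product, Thom and
induction properties of this index \cite{At}.

We call $\psi$ a \emph{moment map} if an invariant inner product
identifies it with the moment map of a closed, possibly degenerate,
2-form. Then $|\psi|$ takes finitely many values on each compact subset of
the zero set of $\psi_Z$. We need the following case of the non-abelian
localization theorem of \cite{PV1}, where groups may be disconnected.

\begin{theorem}[Paradan--Vergne]\label{thm:PV}
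Let $\psi$ be a moment map, equal on $P$ to a $\Gamma$-invariant element
$\beta\neq0$. Let $\cS$ be an equivariant spinor module and $E$ an
equivariant vector bundle. Then
\[
Q_\Gamma(\cS\otimes E,\psi,P)=\sum_{j\geq0}
Q_\Gamma\bigl(\cS_{\on{top}}\otimes E\otimes\on{Sym}^j(N_\beta),\,
\psi|_{Z^\beta},\,P\bigr).
\]
Here $\cS_{\on{top}}\subset\cS|_{Z^\beta}$ is the part of highest
$\beta$-weight, and $N_\beta$ is the normal bundle of $Z^\beta$, with the
complex structure that makes its $\beta$-weights positive.
\end{theorem}

Compactness of $Z$ is not needed, since one can replace $Z$ by the double
of a compact neighborhood of $P$.

\subsection{Reduced spaces}
Let $K$ be a compact group, with a central extension $\wh K$ acting on a
spinor module $S$ over a $K$-manifold $Y$. Let $\Psi:Y\to\k$ be a moment
map with compact zero level, lifted to $\wh\k$ by an invariant splitting.
Let $\lambda$ be a $\wh K$-invariant character of $\wh K_0$.

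\begin{definition}\label{def:red}
The \emph{index of the reduced space} $\Psi^{-1}(0)/K_0$ is the part of
$Q_{\wh K}(S,\Psi,\Psi^{-1}(0))$ on which $\wh K_0$ acts by $\lambda$. It
is a finite-dimensional virtual representation of $\wh K$.
\end{definition}

This is the definition by localization of \cite{Pa,PV1}. If $0$ is a
regular value, it is the equivariant index of the Dirac operator on the
orbifold $\Psi^{-1}(0)/K_0$, for the spinor module induced by
$S\otimes\C_{-\lambda}$. At singular values in the symplectic case, its
dimension is the Riemann--Roch number of Meinrenken and Sjamaar \cite{MS}.
See \cite{PV1} for both identifications. Our proofs use only Definition
\ref{def:red}.

The next lemma passes to a maximal torus, by the method of \cite{At,Pa}.
Write $\k=\t\oplus\q$ and $\q_\C=\n_+\oplus\n_-$. Denote components in
$\n_\pm$ by superscripts $\pm$. Let $\Gamma\subset\wh K$ be the subgroup
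preserving $\t$ and $\n_+$, so that $\wh K=\wh K_0\Gamma$ and
$\wh K_0\cap\Gamma=\wh T$.

\begin{lemma}\label{lem:abel}
The restriction to $\Gamma$ of the index of $\Psi^{-1}(0)/K_0$ is the part
of $\wh T$-weight $\lambda$ in the $\Gamma$-index of
$\sigma(S,\Psi_\t)\cdot\kos(\Psi^+)$, taken near $\Psi^{-1}(0)$.
\end{lemma}

\begin{proof}
Shrink $Y$ so that $\Psi_Y$ vanishes only on $\Psi^{-1}(0)$. Define
$\mu:TY\to\k$ by $B(\mu(v),\zeta)=\langle v,\zeta_Y\rangle$. Multiply
$\sigma(S,\Psi)$ by the Dolbeault symbol of the flag manifold
$\wh K/\Gamma$ with tangent space $\n_-$. The latter has index $1$. Over
the base point, the covectors of $\wh K/\Gamma\times Y=\wh K\times_\Gamma Y$
that annihilate the orbits are the pairs $(\pm\mu_\q(v),v)$ with
$\mu_\t(v)=0$, for a fixed sign. Therefore $Q_{\wh K}(S,\Psi,\Psi^{-1}(0))$
is induced from the $\Gamma$-index of $\sigma(S,\Psi)\cdot\kos(\mu(v)^+)$.

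Consider the symbols
\[
\sigma(S,\Psi_\t+s\Psi_\q)\cdot\kos\bigl(s\mu(v)^++(1-s)\Psi^+\bigr),
\qquad 0\leq s\leq1 .
\]
At a characteristic point with $\mu_\t(v)=0$ we have
\[
|v|^2=B(\mu(v),\Psi_\t+s\Psi_\q)=-(1-s)|\Psi_\q|^2 .
\]
Hence $v=0$ and $(1-s)\Psi_\q=0$, so $\Psi_Y=0$ and $\Psi=0$. Thus we have
a homotopy of transversally elliptic symbols. Finally, restriction
identifies representations of $\wh K$ on which $\wh K_0$ acts by $\lambda$
with representations of $\Gamma$ on which $\wh T$ acts by $\lambda$. The
lemma follows by Frobenius reciprocity.
\end{proof}

\section{Review of twisted loop groups and their actions}\label{sec:loop}

\subsection{Twisted loop groups}
Every principal $G$-bundle over the circle is obtained by clutching with
some $\kappa\in G$. Its gauge group and its space of connections are
\begin{align*}
\G&=\{\gamma:\R\to G\mid\gamma(s+1)=\kappa\gamma(s)\kappa^{-1}\},\\
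\A&=\{\eta:\R\to\g\mid\eta(s+1)=\Ad_\kappa\eta(s)\},
\end{align*}
taken in fixed Sobolev classes as in \cite{AMW}. The action is
$\gamma\cdot\eta=\Ad_\gamma\eta-\gamma'\gamma^{-1}$. We replace $G$ by the
open subgroup whose conjugation action preserves $G_0\kappa$; this does
not change $\G$. Put $\Hol(\eta)=u(1)\kappa$, where $u'=u\eta$ and
$u(0)=1$. Then $\Hol:\A\to G_0\kappa$ is equivariant for the evaluation
map $\G\to G$ at $0$, and is a principal bundle for its kernel $\Omega$.

Let $T$ be a maximal torus of the centralizer of $\kappa$, let
$\Lambda\subset\t$ be its integral lattice, and let $\t^\perp$ be the
orthogonal complement of $\t$ in $\g$. We view $\t\subset\A$ as constant
connections. It meets every $\G$-orbit, and the holonomy of $\xi\in\t$ is
\[
h(\xi)=\exp(\xi)\kappa .
\]
The normalizer $N$ of the coset $T\kappa$ in $G$ has identity component
$T$. Let $\N\subset\G$ be the group of paths $\exp(-s\zeta)n$ with
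$n\in N$, $\zeta\in\t$ and $h(\zeta)=n\kappa n^{-1}$. It is an extension
of $N$ by $\Lambda$, and acts on $\t$ by $\xi\mapsto\Ad_n\xi+\zeta$. We
let it act on $\g$ through $N$.

Evaluation identifies the stabilizer $K=K_\xi\subset\G$ of $\xi\in\t$ with
the centralizer of $h(\xi)$. It has $T$ as a maximal torus, with
normalizer $\N\cap K$. We write
\[
\k=\t\oplus\q,\qquad\t^\perp=\q\oplus\p ,
\]
adding a subscript $\xi$ when necessary.

For an affine function $a$ on $\t$, let $E_a\subset\g_\C$ be the subspace
on which $\Ad_{h(\xi)}=e^{2\pi ia(\xi)}$ for all $\xi$. The non-constant
$a$ with $E_a\neq0$ form the set $\Rt$ of \emph{affine roots}. The torus
acts on $E_a$ with weight $da$, and the $E_a$ with $a\in\Rt$, $a(\xi)=0$
are the root spaces of $K_\xi$. The zero sets of the affine roots divide
$\t$ into open convex \emph{alcoves}. We fix an alcove $\Alc$. Its closure
meets every $\G$-orbit.

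\subsection{Loop group manifolds}\label{ss:mfd}
Let $M$ be a compact $G$-manifold and $\Phi:M\to G_0\kappa$ an equivariant
map. Pulling back $\Hol$ gives a principal $\Omega$-bundle $p:\wh M\to M$,
with a $\G$-action and a proper equivariant map $\wh\Phi:\wh M\to\A$. We
call $\wh M$ a \emph{proper $\G$-manifold}.

For $\xi\in\t$, the \emph{cross-section} $Y_\xi\subset M$ is the set where
$\Phi=\exp(\Psi)h(\xi)$ with $\Psi$ in a small ball in $\k$. It is a
$K$-invariant submanifold, and
\begin{equation}\label{eq:split}
TM|_{Y_\xi}=TY_\xi\oplus\p ,
\end{equation}
with $\p$ embedded by generating vector fields.

Hamiltonian $\G$-manifolds with proper moment map, for the pairing given
by $B$, are of this form. We recall the facts that we need from
\cite{AMM,MW}; see \cite{Kn,LMS} for twisted loops. The constructions
involve only $G_0\kappa$ and are natural under automorphisms preserving
$B$, so they are equivariant for all of $G$. Each $Y_\xi$ lifts to a
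symplectic submanifold of $\wh M$, with $K$-moment map $\Psi$. The
manifold $M$ carries an invariant 2-form $\omega$. At points of
$\Phi^{-1}(h)$, where $h=h(\xi)$, the splitting \eqref{eq:split} is
$\omega$-orthogonal. On the first summand $\omega$ is the symplectic form
of $Y_\xi$, and on the second it is
\[
\omega_h(q,q')=\tfrac12B\bigl((\Ad_h-\Ad_h^{-1})q,q'\bigr).
\]

\subsection{The transversal}\label{ss:trans}
We give an explicit version of the transversal of \cite{LMS}. Choose
$f\in C_c^\infty(0,1)$ with integral $1$. For $\xi\in\t$ and
$q\in\t^\perp$, define $j(\xi,q)\in\A$ on $[0,1]$ by
\[
j(\xi,q)(s)=\xi+f(s)\Ad_{\exp(-s\xi)}q .
\]
The map $j$ is $\N$-equivariant, and $\Hol j(\xi,q)=\exp(q)h(\xi)$. For
small $\epsilon_0$, this holonomy maps $\{|q|<\epsilon_0\}$ onto a tubular
neighborhood of $T\kappa$, as a $\Lambda$-covering. Hence
\[
Y=\wh\Phi^{-1}\bigl(j(\t\times\{|q|<\epsilon_0\})\bigr)
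\]
is an $\N$-manifold and a $\Lambda$-covering of an open subset of $M$.
Write $\wh\Phi|_Y=j(\phi,\nu)$. The set $X=\nu^{-1}(0)=\wh\Phi^{-1}(\t)$
may be singular, and $X/\Lambda=\Phi^{-1}(T\kappa)$ is compact. We
identify $Y_\xi$ with the submanifold $\{\nu_\p=0\}$ of $Y$ near
$\wh\Phi^{-1}(\xi)$. On it,
\begin{equation}\label{eq:BCH}
\exp(\nu)\exp(\phi-\xi)=\exp(\Psi).
\end{equation}
Finally put
\[
W=Y\times\t^\perp,\qquad U=\t^\perp_\C,\qquad
\vartheta:W\to U,\quad\vartheta(y,q)=\nu(y)+iq ,
\]
so that $X=\vartheta^{-1}(0)$.

\section{The fixed point formula}\label{sec:main}

\subsection{Central extensions}\label{ss:ext}
Let $\ell_0$ be an invariant symmetric bilinear form on $\g$. A central
extension $\wh\G$ of \emph{level} $\ell_0$ comes with an equivariant
affine map $\eta\mapsto\eta^\flat$ from $\A$ to the functionals on
$\on{Lie}\wh\G$ of central weight one, with linear part
$\int_0^1\ell_0(\eta,\cdot)$. In Sections \ref{ss:ext}--\ref{ss:contr} we
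take $\ell_0=B$.

We need a second extension of $\N$, which accounts for the shift by the
dual Coxeter number. The formal direct sum $\bigoplus_{a\in\Rt}E_a$ has a
bilinear form pairing $E_a$ with $E_{-a}$, and a real structure exchanging
them. Its Clifford algebra acts irreducibly on the algebraic Fock space
\[
\F=\bigwedge\Bigl(\bigoplus_{a\in\Rt,\ a|_\Alc<0}E_a\Bigr).
\]
The space $E_a$ acts by exterior multiplication if $a|_\Alc<0$, and by
contraction otherwise. For any alcove $\Alc'$, the vectors killed by all
$E_a$ with $a|_{\Alc'}>0$ form a line, the \emph{vacuum} of $\Alc'$. It is
the product of the finitely many $E_a$ with $a|_\Alc<0<a|_{\Alc'}$.
Consequently each $n\in\N$ is implemented on $\F$, uniquely up to phase,
by a homogeneous unitary operator taking the vacuum of $\Alc$ to that of
$n\Alc$. This defines a graded central extension of $\N$.

Let $\wh\N$ be its product with the restriction of $\wh\G$. Over the
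stabilizer of $\Alc$, which contains $T$, we identify $\wh\N$ with the
restriction of $\wh\G$ by using the implementers that fix $1\in\F$. For
$v\in\Lambda$, the vacuum of $\Alc+v$ has weight
$\sum_{\alpha(v)>0}\alpha(v)\alpha$, where $\alpha$ runs over the
$T$-weights of $\g_\C$ with multiplicity. Thus
\begin{equation}\label{eq:heis}
\hat v^{-1}\hat t\,\hat v=t^{\ell(v)}\,\hat t
\qquad(v\in\Lambda,\ t\in T),
\end{equation}
where $\ell=B+\frac12\sum_\alpha\alpha\otimes\alpha$ on $\t$.

Let $n\in\N$ be an even element that preserves an alcove and has a fixed
point in $\t$. Denote by $w$ its linear part, by $\t^n$ its affine fixed
space, and by $\Lambda^n$ the lattice $\Lambda\cap\t^w$. Consider the
elements $g\in nT$ that satisfy
\begin{equation}\label{eq:comm}
\hat v^{-1}\hat g\,\hat v=(-1)^{|v|}\hat g
\qquad\text{for all }v\in\Lambda^n .
\end{equation}
By \eqref{eq:heis} they form a coset of the annihilator of
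$\ell(\Lambda^n)$ in $T$. This annihilator has Lie algebra $(1-w)\t$.
Hence the components of the coset are $T$-conjugacy classes. We denote the
finite set of these classes by $\cC(n)$. We call $g$ \emph{regular} if
$\q_\xi^g=0$ for all $\xi\in\t^n$.

\subsection{The formula for Hamiltonian actions}\label{ss:A}
Let $\wh M$ be a Hamiltonian $\G$-manifold with proper moment map and
$\wh\G$-equivariant pre-quantum line bundle $L$. Let
$\xi_0\in\overline\Alc$ be a point such that $\lambda=\xi_0^\flat$ is a
weight of $\wh T$, and put $K=K_{\xi_0}$. Then $\lambda$ is an invariant
character of $\wh K_0$. Let $\chi_\lambda(\wh M)$ be the index of
$\wh\Phi^{-1}(\xi_0)/K_0$, given by Definition \ref{def:red} for the
spinor module $\wedge TY_{\xi_0}\otimes L$.

Let $V$ be an irreducible representation of $\wh K$ on which $\wh K_0$
acts by $\lambda$. Its multiplicity $\chi(\wh M_{\xi_0},V)$ in
$\chi_\lambda(\wh M)$ is the index of the symplectic quotient
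$\wh M_{\xi_0}=\wh\Phi^{-1}(\xi_0)/K$ with coefficients in
$(L\otimes V^*)/K$. Let $\Gamma\subset\wh\N$ be the stabilizer of both
$\xi_0$ and $\Alc$, so that $\Gamma/\wh T=\pi_0K$.

\begin{theorem}[Fixed point formula]\label{thm:A}
Let $G$ be any compact Lie group and $\kappa$ any element of $G$. For
every $\hat n\in\Gamma$,
\begin{equation}\label{eq:main}
\Tr\bigl(\hat n\mid\chi_\lambda(\wh M)\bigr)=\frac1{\#\cC(n)}
\sum_{\substack{[g]\in\cC(n)\\ g\ \mathrm{regular}}}
(\hat n^{-1}\hat g)^{-\lambda}\sum_{F\subseteq X^g/\Lambda^n}\chi(F,\hat g).
\end{equation}
The components $F$ are compact submanifolds of $M^g$, and $\chi(F,\hat g)$
is the integral \eqref{eq:contr} below. Hence every index
\[
\chi(\wh M_{\xi_0},V)=\frac1{\#\pi_0K}\sum_{[\hat n]\in\Gamma/\wh T}
\overline{\Tr(\hat n\mid V)}\,\Tr\bigl(\hat n\mid\chi_\lambda(\wh M)\bigr)
\]
is a finite sum of fixed point contributions in $M$.
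\end{theorem}

\subsection{The fixed point contributions}\label{ss:contr}
We first construct an $\wh\N$-equivariant spinor module for
$\V=TY\oplus\t^\perp$. For connected $G$ such a module was obtained in
\cite{LMS} by infinite-dimensional methods. The construction below works
for all $G$ and gives the local description that we need.

Choose a smooth function $\varrho\geq0$ on $\U(1)$, invariant under complex
conjugation, that is positive exactly where the real part is negative. At
$y\in Y$ put $h=h(\phi(y))$, and define a skew form on $\V$ by
\begin{align*}
\varpi\bigl((v,q),(v',q')\bigr)={}&\omega(v,v')-\omega_h(q,q')\\
&+B\bigl(d\nu(v),\varrho(\Ad_h)q'\bigr)
-B\bigl(d\nu(v'),\varrho(\Ad_h)q\bigr).
\end{align*}
It is $\N$-invariant. Give $\V$ the direct sum of an invariant metric on
$TY$ and $B$.

Call a subset $I=-I$ of $\Rt$ \emph{allowed at} $\xi$ if
\[
I(\xi):=\{a\mid a(\xi)=0\}\ \subset\ I\ \subset\
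\{a\mid|a(\xi)|<\tfrac14\}.
\]
This is an open condition on $\xi$. The $E_a$ with $a\in I$ are mutually
orthogonal, and span the complexification of a subspace
$E_I\subset\t^\perp$. Where $I$ is allowed at $\phi(y)$, the splitting
$\V=\V_I\oplus E_I$ with $\V_I=E_I^\perp$ is $\varpi$-orthogonal, and
$\varpi=-\omega_h$ on $E_I$.

\begin{lemma}\label{lem:form}
Let $x\in X$ and $\xi=\phi(x)$. Then $\varpi$ is non-degenerate on
$\V_{I(\xi)}=T_xY_\xi\oplus(\p\oplus\p)$. It is canonically homotopic,
through non-degenerate forms, to the sum of the symplectic form of
$Y_\xi$ and the pull-back under $d\vartheta$ of the K\"ahler form of
$\p_\C$.
\end{lemma}

\begin{proof}
The map $d\nu$ takes $T_xY_\xi$ into $\q$, on which $\varrho(\Ad_h)$
vanishes. On $\p$ it is $\pm(1-\Ad_h)$. So the two summands are
$\varpi$-orthogonal, and $\varpi=\omega$ on the first. On the second,
replace $\omega\oplus(-\omega_h)$ by $(1-s)$ times itself, and $\varrho$
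by $\varrho_s=(1-s)\varrho+s$. An eigenvalue $e^{i\theta}\neq1$ of $\Ad_h$
gives a $2\times2$ block with determinant
\[
(1-s)^2\sin^2\theta+|1-e^{i\theta}|^2\varrho_s(e^{i\theta})^2>0 .
\]
At $s=1$ we obtain the stated form.
\end{proof}

On $E_I$, the kernel of $\omega_h$ is $E_{I(\phi(y))}$. Since $X/\Lambda$
is compact, we can therefore shrink $\epsilon_0$ so that $\varpi$ is
non-degenerate on $\V_I$ at every $y\in Y$ and for every allowed $I$.
Polar decomposition then makes $\V_I$ a Hermitian bundle.

Let $\F_I(\xi)\subset\F$ be the subspace killed by all $E_a$ with
$a\notin I$ and $a(\xi)>0$. It is spanned by the monomials in which the
factors from $I$ are arbitrary, while $a\notin I$ with $a|_\Alc<0$ occurs
exactly when $a(\xi)>0$. It is a spinor module for $E_I$, and is locally
constant in $\xi$ where $I$ is allowed. On that open subset of $Y$ put
\begin{equation}\label{eq:S}
\cS=\wedge\V_I\otimes\F_I(\phi)\otimes L .
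\end{equation}
Suppose that $I\subset I'$ are both allowed at $\xi$. Then
$\V_I=\V_{I'}\oplus E_{I'\setminus I}$ as Hermitian spaces. The complex
structure of $-\omega_h$ identifies the last summand with the sum of the
$E_a$ for $a\in I'\setminus I$, $a(\xi)<0$. Clifford multiplication by
these spaces is an isomorphism of spinor modules
\[
\wedge E_{I'\setminus I}\otimes\F_I(\xi)\longrightarrow\F_{I'}(\xi).
\]
These maps compose correctly for $I\subset I'\subset I''$, and a union of
sets allowed at $\xi$ is allowed at $\xi$. Hence the modules \eqref{eq:S}
glue to a spinor module $\cS$ for $\V$. All steps are
$\wh\N$-equivariant. We also view $\cS$ as a spinor module on $W$.

Now let $g$ be regular, with $[g]\in\cC(n)$. At $x\in X^g$ we have
$\phi(x)\in\t^n$, so $(\t^\perp)^g=\p^g$, on which $1-\Ad_h$ is
invertible. Thus $\vartheta:W^g\to U^g$ is a submersion along $X^g$, and
$X^g$ is a manifold. The quotient $X^g/\Lambda^n$ is compact, because
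$\t^n/\Lambda^n$ is. It embeds in $M^g$, because $\Lambda$ acts freely.

Write $\cS|_{X^g}=\cS_g\otimes\wedge U^g$, and use invariant connections.
Translation by $v\in\Lambda^n$ conjugates $\hat g$ and shifts the grading
by $|v|$. By \eqref{eq:comm} the two signs cancel, so $\AS(\cS_g,\hat g)$
descends to $X^g/\Lambda^n$. For a component $F$ we define
\begin{equation}\label{eq:contr}
\chi(F,\hat g)={\det}_\C\bigl(1-g^{-1}\mid U/U^g\bigr)
\int_F\AS(\cS_g,\hat g).
\end{equation}

\begin{remark}
Let $G$ be connected and simply connected, with $\kappa=1$ and $B=B_k$ in
the notation of \cite{AMW}. Then $K$ is connected, $\Lambda$ is even,
$\ell=B_{k+c}$ and $\cC(1)=T_{k+c}$. For regular $t$ one has
$X^t/\Lambda=M^t$. Dividing $\cS$ by the spinor module $\wedge\n_-$ of
$\t^\perp$ writes $\chi(F,t)$ as $\prod_{\alpha>0}(1-t^{-\alpha})$ times
an Atiyah--Segal--Singer integral for $F\subset M$. Summing over Weyl
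orbits brings \eqref{eq:main} into the form stated in \cite{AMW}.
\end{remark}

\begin{example}
Let $G=\on{SO}(3)$ and $\kappa=1$, and let $\wh M$ be the orbit through
the midpoint $\xi_0$ of $\Alc$. Then $M=\R P^2$ and $K=\on O(2)$.
Pre-quantum bundles correspond to characters $V$ of $\wh K$ extending
$\lambda$, and come in pairs. The generator $v$ of $\Lambda$ is odd, so
$\cC(1)=\{t\mid t^{\ell(v)}=-1\}$ is not a subgroup. The single point
$X/\Lambda$ contributes $\hat t^\lambda$, and \eqref{eq:main} gives $1$.
For the reflection $n$ there is one class and one fixed point, and the
formula gives $V(\hat n)$. Only this last term distinguishes the two
pre-quantizations.
\end{example}

\subsection{The formula without a symplectic form}\label{ss:B}
Now let $\wh\G$ be a graded central extension of non-degenerate level
$\ell$, of any signature. Let $\wh M$ be any proper $\G$-manifold, and put
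$d=\dim\t^\perp$. A \emph{$\Spin_c$-structure} on $\wh M$ is a
$\wh\G$-equivariant spinor module $S$ for $p^*TM\oplus\R^d$; compare
\cite{LMS,Lo}. We take $\wh\Phi$ to be its moment map: that is,
$2\wh\Phi^\flat$ is the moment map of an invariant connection on $\det S$.

This normalization can always be arranged by changing $\wh\Phi$. An
invariant connection over a cross-section induces one over its flow-out,
whose moment map has values in $2\A^\flat$ since $\ell$ is non-degenerate.
One then patches these connections by an invariant partition of unity.

Let $\Delta$ be a spinor module for $\t^\perp\oplus\R^d$. Define a spinor
module $\cS$ for $TY\oplus\t^\perp$ by
\[
\cS\otimes\wedge\C^d=S|_Y\otimes\Delta .
\]
It is equivariant for the product $\wh\N$ of the restriction of $\wh\G$
and the $\Pin_c$-extension acting on $\Delta$. The spin group splits the
Lie algebra of the latter, so each $\xi^\flat$ is a functional on the Lie
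algebra of $\wh T\subset\wh\N$. Equation \eqref{eq:heis} holds with the
present $\ell$. We define $\cC(n)$ and $\chi(F,\hat g)$ exactly as before.

Given $\xi\in\t$ and a system of positive roots for $K_\xi$, identify the
normal bundle of $Y_\xi$ in $W$ with $\p_\C\oplus\n_-$ by the differential
of $(\vartheta_\p,q^-)$. In both the Hamiltonian and the present setting,
define a spinor module $S_\xi$ on $Y_\xi$ by
\begin{equation}\label{eq:Sxi}
\cS|_{Y_\xi}=S_\xi\otimes\wedge\p_\C\otimes\wedge\n_- .
\end{equation}

Let $\xi_0$ be a point of an open alcove such that $\lambda=\xi_0^\flat$
is a weight of $\wh T$. Let $\Gamma$ be the group of even elements of
$\wh\N$ fixing $\xi_0$. Define the finite set
\[
\Xi=\{\xi\in\t\mid\lambda-\xi^\flat\text{ is the half-sum of a system of
positive roots of }K_\xi\}.
\]
It contains $\xi_0$. For $\xi\in\Xi$ we use this positive system in
\eqref{eq:Sxi}. Let $Y'_\xi$ be the union of the components of $Y_\xi$ on
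which $[\k_\xi,\k_\xi]$ acts trivially. There $\Psi$ is central by
equivariance, so $\nu=0$. The space
\[
\wh M'_\xi=\bigl(Y'_\xi\cap\phi^{-1}(\xi)\bigr)/T
\]
is an open and closed part of $\wh\Phi^{-1}(\xi)/(K_\xi)_0$. Let
$\chi(\wh M'_\xi)$ be its index. It is given by Definition \ref{def:red}
for the stabilizer $\Gamma_\xi$, the module $S_\xi$, the moment map
$B^{-1}\ell(\phi-\xi)$ and the weight $\lambda$.

\begin{theorem}[Fixed point formula, $\Spin_c$ case]\label{thm:B}
Let $G$ and $\kappa$ be arbitrary, and let $\wh M$ carry a
$\Spin_c$-structure of non-degenerate level. Then \eqref{eq:main} holds
for all $\hat n\in\Gamma$, with
\[
\chi_\lambda(\wh M)=\bigoplus_{\xi\in\Xi}\chi(\wh M'_\xi),
\]
where $\Gamma$ permutes the summands. If the infinitesimal stabilizers are
abelian on a dense subset of $M$, then $\chi_\lambda(\wh M)$ is the index
of the single reduced space $\wh\Phi^{-1}(\xi_0)/T$.
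\end{theorem}

Theorem \ref{thm:A} is not a special case of Theorem \ref{thm:B}, because
the two use different moment maps.

\section{Proof of the fixed point formula}\label{sec:proof}

We show that both sides of \eqref{eq:main} equal the character of the
index of one Dirac operator. A heat kernel computation gives the right
side, and localization gives the left side. Sections
\ref{ss:op}--\ref{ss:loc} treat the two theorems together.

\subsection{The Dirac operator}\label{ss:op}
Choose $\epsilon<\epsilon_0$ such that $\epsilon^2>0$ is a regular value
of $|\vartheta|^2$, and form the double
\[
Z=\{(y,u)\in W\times\R\mid|\vartheta(y)|^2+u^2=\epsilon^2\}.
\]
The group $\N$ acts properly on $Z$, and $\Lambda$ acts freely with
compact quotient. Since $TZ\oplus\R^2\cong TW\oplus\R^2$, the module $\cS$
induces a spinor module on $Z$, again denoted $\cS$. We identify the half
$u>0$ with a neighborhood of $X$ in $W$. Extension by zero turns
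$\kos(\vartheta)$ into a class
\[
\kos=[E^+]-[E^-]\in K_N(Z/\Lambda).
\]
Let $D$ be the Dirac operator of the graded module
$\E=\cS\otimes(E^+\oplus E^-)$, for invariant metrics and connections. Let
$D_\lambda$ be its restriction to the $L^2$-sections of $\wh T$-weight
$\lambda$. It commutes with $\Gamma$.

Besides \eqref{eq:heis}, the two settings share the following properties.

\smallskip
(a) \emph{For each $\xi\in\t$, the restriction of $\wh\N$ to
$\N\cap K_\xi$ is the product of the $\Pin_c$-extension for $\q_\xi$ and
the restriction of a graded extension of $K_\xi$.} In the first setting
this is because $\N\cap K_\xi$ preserves the spinor module
$\F_{I(\xi)}(\xi)$ of $\q_\xi$. In the second it is because $K_\xi$ acts
on $\p\oplus\R^d$.

\smallskip
(b) \emph{The $\Gamma$-equivariant map
$\psi=B^{-1}(\phi^\flat-\lambda):Z\to\t$ is a proper moment map, and
$\ell(\phi-\xi_0,\psi)\geq|\psi|^2$.} Indeed, $j(\xi,q)^\flat$ and
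$\xi^\flat$ agree on $\on{Lie}\wh T$. So $\phi^\flat$ is the moment map of
the pull-back of $L$, or half that of $\det S$. In the first setting
$\psi=\phi-\xi_0$ and $\ell\geq B$. In the second the inequality is an
equality.

\subsection{The trace formula}
The next argument is of the type used for $L^2$-Lefschetz formulas
\cite{WW}. Combining it with Poisson summation handles all components of
$\Gamma$ at once.

\begin{proposition}\label{prop:trace}
The operator $D_\lambda$ has compact resolvent. For $\hat n\in\Gamma$, the
trace of $\hat n$ on $\ind D_\lambda$ is the right side of
\eqref{eq:main}.
\end{proposition}

\begin{proof}
For even $\hat g\in\wh\N$, let $e_s(\hat g,z)$ be the supertrace of the
kernel of $\hat ge^{-sD^2}$ at $(z,z)$. For $m\in\N$,
\begin{equation}\label{eq:conj}
e_s(\hat g,mz)=(-1)^{|m|}e_s(\hat m^{-1}\hat g\hat m,z).
\end{equation}
The ordinary trace $e'_s$ satisfies the same equation without the sign.
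Let $\Pi=\int_T\hat t^{-\lambda}\,\hat t\,dt$ be the projection onto
weight $\lambda$.

\emph{Step 1: trace class.} The positive operator $\Pi e^{-sD^2}$ has a
smooth kernel. By \eqref{eq:heis}, the integral of its pointwise trace is
\[
\int_{Z_1}\sum_{v\in\Lambda}\int_T
t^{\ell(v)}\,\hat t^{-\lambda}e'_s(\hat t,z)\,dt\,dz ,
\]
where $Z_1$ is a relatively compact fundamental domain for $\Lambda$.
Since $\ell$ is injective, the summands are distinct Fourier coefficients
of a smooth function of $t$. The integral is therefore finite. So
$\Pi e^{-sD^2/2}$ is Hilbert--Schmidt, and $D_\lambda$ has compact
resolvent. The McKean--Singer formula gives
\[
\Tr(\hat n\mid\ind D_\lambda)=\int_Z\Bigl(\int_T
\hat t^{-\lambda}e_s(\hat n\hat t,z)\,dt\Bigr)dz ,
\]
with the outer integral absolutely convergent.

\emph{Step 2: Poisson summation.} Sum the inner integral over the points
$vz$, $v\in\Lambda^n$. By \eqref{eq:conj}, replacing $z$ by $vz$
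multiplies the integrand by
\[
(-1)^{|v|}\,(\hat n^{-1}\hat v^{-1}\hat n\hat v)\;t^{\ell(v)} .
\]
The sum of these factors over $\Lambda^n$ is the invariant probability
measure on the set of $t$ for which $g=nt$ satisfies \eqref{eq:comm}. For
such $g$ put
\[
J_s(\hat g)=\int_{Z/\Lambda^n}e_s(\hat g,z)\,dz .
\]
The heat kernel on $Z$ satisfies Gaussian off-diagonal bounds \cite{CGT}.
The distance from $z$ to $gz$ is at least a constant times the distance
from $\phi(z)$ to $\t^n$. The subset of $Z/\Lambda^n$ where the latter is
at most $r$ is compact, with volume growing polynomially in $r$. So
$J_s(\hat g)$ converges absolutely and uniformly in $g$, and we may
exchange the integrals. Both $J_s(\hat g)$ and
$(\hat n^{-1}\hat g)^\lambda$ are unchanged by $T$-conjugation, the second
because $\hat n$ fixes $\lambda$. Hence
\begin{equation}\label{eq:sum}
\Tr(\hat n\mid\ind D_\lambda)=\frac1{\#\cC(n)}\sum_{[g]\in\cC(n)}
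(\hat n^{-1}\hat g)^{-\lambda}J_s(\hat g).
\end{equation}

\emph{Step 3: non-regular terms vanish.} Suppose that $\q^g\neq0$ at some
$\xi\in\t^n$, and put $K=K_\xi$. The element $n$ acts on $\t$ with finite
order and preserves an alcove, so $\t^n$ meets that alcove. Thus no affine
root vanishes on $\t^n$, and the centralizer of $\t^w$ in $\k$ is $\t$. It
follows that $\t^w$ is maximal abelian in $\k^g=\t^w\oplus\q^g$.

Choose $m$ in the semisimple part of $(K^g)_0$ acting on $\t^w$ as a root
reflection. It normalizes the centralizer $\t$, so $m\in\N\cap K$. It
commutes with $g$, so it normalizes $\Lambda^n$. Since $\det(m|\k^g)=1$,
we have $\det(m|\q^g)=-1$.

Now use (a). The element $g$ preserves a system of positive roots of $K$,
so it is even in both factors. In an extension of $K$, the commutator with
$\hat g$ is a character of $(K^g)_0$. It is thus trivial on $m$, and $m$
is even there. In the other factor \eqref{eq:pin} applies. Altogether
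$\hat m^{-1}\hat g\hat m=-(-1)^{|m|}\hat g$. Substituting $mz$ for $z$ and
using \eqref{eq:conj}, we find $J_s(\hat g)=-J_s(\hat g)=0$.

\emph{Step 4: regular terms.} Let $s\to0$. The Gaussian bounds discard the
complement of a neighborhood of the compact set $Z^g/\Lambda^n$. The local
equivariant index theorem \cite[Theorems 6.11 and 6.16]{BGV} gives
\[
\lim_{s\to0}J_s(\hat g)=\int_{Z^g/\Lambda^n}
\AS(\cS,\hat g)\on{Ch}(\kos,g).
\]
On $W^g$ the map $\vartheta$ takes values in $U^g$. So $\on{Ch}(\kos,g)$
is cohomologous to $\det_\C(1-g^{-1}|U/U^g)$ times the pull-back of the
Thom class of $U^g$, extended by zero. By the transversality shown in
Section \ref{ss:contr}, the limit is $\sum_F\chi(F,\hat g)$. Substitute
this in \eqref{eq:sum}.
\end{proof}

It remains to prove that $\ind D_\lambda=\chi_\lambda(\wh M)$ as virtual
representations of $\Gamma$.

\subsection{Localization}\label{ss:loc}
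The zero set of $\psi_Z$ is the locally finite union of the compact sets
$Z_\beta=Z^\beta\cap\psi^{-1}(\beta)$, $\beta\in\t$. The following version
of norm-square localization (compare \cite{LS2,Lo}) is proved in the
appendix.

\begin{proposition}\label{prop:loc}
For all large $R$ outside a discrete set, $\ind D_\lambda$ is the weight
$\lambda$ part of
$Q_\Gamma\bigl(\E,\psi,\bigcup_{|\beta|<R}Z_\beta\bigr)$.
\end{proposition}

By excision this index is a sum over $\Gamma$-orbits of points $\beta$.
Each term is induced from the stabilizer $\Gamma_\beta$. For $z\in Z_\beta$
define
\[
d(z)=\bigl(\text{highest weight of $\beta$ on }
\cS_z\otimes\C_{-\lambda}\bigr)-\tau_\beta(\t^\perp).
\]
This function is locally constant on $Z_\beta$. Put
\[
P_\beta=\{x\in X\cap Z_\beta\mid d(x)\leq0\}.
\]

\begin{lemma}\label{lem:cross}
Let $\xi$ be the value of $\phi$ on $Z_\beta$. If $P_\beta$ is empty, then
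$Q_{\Gamma_\beta}(\E,\psi,Z_\beta)$ has no weight $\lambda$ part. If
$\Gamma_\beta$ preserves a system of positive roots of $K_\xi$, its weight
$\lambda$ part equals that of the index of
\[
\sigma(S_\xi,\psi)\cdot\kos(\nu^+)
\]
on a neighborhood of $P_\beta$ in $Y_\xi$.
\end{lemma}

\begin{proof}
Equivariant bundles and complexes over $Z^\beta$ split according to
$\beta$-weights. All weights of $\beta$ on $\wedge U^*$ are at least
$-\tau_\beta(\t^\perp)$. Hence $\kos|_{Z^\beta}$ is a difference of
bundles whose weights satisfy the same bound. Apply Theorem \ref{thm:PV}
to the part of $Z_\beta$ where $d>0$. After tensoring with
$\C_{-\lambda}$, all coefficient bundles have positive $\beta$-weights,
while $\beta$ acts trivially on the base. So this part contributes nothing
in weight $\lambda$. On the remaining part, the symbol
$\sigma(\cS,\psi)\cdot\kos(\vartheta)$ is supported over $P_\beta$ as a
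transversally elliptic symbol. This proves the first claim.

For the second, write $U=\p_\C\oplus\n_+\oplus\n_-$. Let $J$ be the complex
structure on $\q$ with $i$-eigenspace $\n_+$. The last two components of
$\vartheta$ are $(\nu_\q+Jq_\q)^+$ and $(\nu_\q-Jq_\q)^-$. Since
$\on{GL}_2(\C)$ is connected, we can deform them to $\nu^+$ and $q^-$
through $\Gamma_\beta$-equivariant linear isomorphisms. Thus
\[
\kos(\vartheta)=\kos(\nu^+)\cdot\kos(\vartheta_\p,q^-).
\]
The map $(\vartheta_\p,q^-)$ gives normal coordinates for $Y_\xi$ in $W$.
The support lies over $Y_\xi$, so in a tubular neighborhood we may replace
$\psi_Z$ and $\nu^+$ by their pull-backs from $Y_\xi$. By \eqref{eq:Sxi},
the symbol becomes the product of $\sigma(S_\xi,\psi)\cdot\kos(\nu^+)$
with the Bott symbol of $\p_\C\oplus\n_-$, which has index $1$.
\end{proof}

\subsection{Proof in the Hamiltonian case}
Here $\psi=\phi-\xi_0$. Let $x\in X\cap Z_\beta$, so that
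$\xi=\phi(x)=\xi_0+\beta$, and put $I=I(\xi)$. By \eqref{eq:S} and Lemma
\ref{lem:form}, $\beta$ has the same weights on $\cS_x$ as on
\[
\wedge T_xY_\xi\otimes\wedge\p_\C\otimes\F_I(\xi)\otimes L_x .
\]
The highest weight on the first factor is non-negative, and on the second
it is $\tau_\beta(\p)$. The weight on $L_x\otimes\C_{-\lambda}$ is
$|\beta|^2$.

A monomial in $\F_I(\xi)$ involves only affine roots with $a|_\Alc<0$ and
$a(\xi)\geq0$. Since $\xi_0\in\overline\Alc$, each of them satisfies
\[
da(\beta)=a(\xi)-a(\xi_0)\geq0 .
\]
So the lowest weight on $\F_I(\xi)$ is non-negative. As this is a spinor
module for $\q$, its highest weight is at least $\tau_\beta(\q)$. Adding
up, and using $\t^\perp=\q\oplus\p$, we obtain
\[
d(x)\geq|\beta|^2 .
\]
Thus $P_\beta$ is empty for $\beta\neq0$, while
$P_0=\wh\Phi^{-1}(\xi_0)$.

At $\xi=\xi_0$ use the positive roots determined by $\Alc$. No affine root
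that is negative on $\Alc$ is positive at $\xi_0$. Hence
$\F_I(\xi_0)=\wedge\n_-$ as a $\Gamma$-module. Lemma \ref{lem:form} and
\eqref{eq:Sxi} give a $\Gamma$-equivariant isomorphism
$S_{\xi_0}\cong\wedge TY_{\xi_0}\otimes L$ over $P_0$, and hence over a
neighborhood of $P_0$.

By \eqref{eq:BCH}, $\psi+\nu$ is the composition of $\Psi$ with an
equivariant local diffeomorphism of $\k$. This diffeomorphism is the
identity on $\t$ and has derivative the identity at $0$. The straight-line
homotopy to the identity consists of maps with the same properties, so
near $0$ each of them has $\t$ as the preimage of $\t$. It therefore
deforms $\sigma(S_{\xi_0},\psi)\cdot\kos(\nu^+)$ into
$\sigma(S_{\xi_0},\Psi_\t)\cdot\kos(\Psi^+)$ without changing the support.
Proposition \ref{prop:loc} and Lemmas \ref{lem:cross} and \ref{lem:abel}
now give $\ind D_\lambda=\chi_\lambda(\wh M)$. Together with Proposition
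\ref{prop:trace} this proves \eqref{eq:main}. The last formula of Theorem
\ref{thm:A} is orthogonality of characters. \qed

\subsection{Proof in the $\Spin_c$ case}
Let $x\in X\cap Z_\beta$ and $\xi=\phi(x)$. Put
\[
\delta=\lambda-\xi^\flat=\ell(\xi_0-\xi)=-B(\beta)\in\t^* .
\]
We claim that $\delta(\alpha^\vee)$ is a non-zero integer for every root
$\alpha=da$ of $K=K_\xi$, where $a(\xi)=0$.

The form $\ell$ is non-degenerate on $\t$ and invariant under the
reflection in $\alpha$. Therefore
$\ell(\alpha^\vee)=\frac12\ell(\alpha^\vee,\alpha^\vee)\alpha\neq0$, and
$\delta(\alpha^\vee)$ is a non-zero multiple of $a(\xi_0)\neq0$. For
integrality we use (a). The root homomorphism $\on{SU}(2)\to K$ lifts to
any central extension of $K$. The invariant functional $\xi^\flat$ vanishes
on the lifted coroot, and all weights are integers on it. In the other
factor, the weights are congruent to a half-sum of positive roots of $K$
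modulo the weight lattice of $T$. They too are integers on $\alpha^\vee$.
This proves the claim.

Choose the positive roots of $K$ for which $\delta$ is dominant, and let
$\rho$ be their half-sum. By the claim, $\delta-\rho$ is dominant. By the
moment map condition, the weights of $\beta$ on
$\cS_x\otimes\C_{-\lambda}$ have mean $|\delta|^2$. The highest weight
exceeds the mean by
$\frac12\tau_\beta(T_xY)+\frac12\tau_\beta(\t^\perp)$. Using
\eqref{eq:split} and $\frac12\tau_\beta(\q)=(\rho,\delta)$, we get
\begin{align*}
d(x)&=|\delta|^2-(\rho,\delta)+\tfrac12\tau_\beta(T_xY_\xi)\\
&=|\delta-\rho|^2+(\rho,\delta-\rho)+\tfrac12\tau_\beta(T_xY_\xi).
\end{align*}
All three terms are non-negative. So $x\in P_\beta$ if and only if
$\delta=\rho$ and $\beta$ acts trivially on the component of $Y_\xi$
through $x$. The first condition says that $\xi\in\Xi$. The elements of
$\k$ acting trivially on the component form an ideal, and the ideal
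generated by $B^{-1}\rho$ is $[\k,\k]$. We conclude that $P_\beta$ is
empty for $\xi\notin\Xi$, and that
\[
P_\beta=Y'_\xi\cap\phi^{-1}(\xi)\qquad\text{for }\xi\in\Xi .
\]

Let $\xi\in\Xi$ and apply Lemma \ref{lem:cross}; the group
$\Gamma_\beta=\Gamma_\xi$ fixes $\delta$ and so preserves the positive
system. On $Y'_\xi$ we have $\nu=0$, so $\kos(\nu^+)$ is the class of the
graded representation $\wedge\n_-$. Since $\beta$ acts trivially, $\psi$
generates the same vector field as $B^{-1}\ell(\phi-\xi)$.

An element $\zeta\in\t\cap[\k,\k]$ acts trivially on $Y'_\xi$, hence by
locally constant scalars on $S_\xi\otimes\C_{-\lambda}$. We compute them
by comparing mean weights in \eqref{eq:Sxi} at points of $P_\beta$. The
means on $\cS\otimes\C_{-\lambda}$, $\wedge\p_\C$ and $\wedge\n_-$ are
$-\rho(\zeta)$, $0$ and $-\rho(\zeta)$. So the scalar is $0$. No non-empty
sum of negative roots vanishes on $\t\cap[\k,\k]$. Thus only
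$\wedge^0\n_-$ contributes in weight $\lambda$, and its contribution is
$\chi(\wh M'_\xi)$.

Propositions \ref{prop:trace} and \ref{prop:loc} now give \eqref{eq:main}.
If $\xi\in\Xi$ and $\xi\neq\xi_0$, then $[\k,\k]\neq0$, and the open set
$G\cdot Y'_\xi\subset M$ has non-abelian infinitesimal stabilizers. This
proves the last assertion of Theorem \ref{thm:B}. \qed

\appendix
\section{Proof of Proposition \ref{prop:loc}}

We use the Bochner formula of Tian and Zhang \cite{TZ}, and the following
theorem.

\begin{theorem}[Braverman \cite{Br}]\label{thm:Br}
Let a compact Lie group $\Gamma$ act isometrically on a complete manifold
$Z'$, with an equivariant graded Clifford module $\E$ and Dirac operator
$D'$. Let $\psi:Z'\to\on{Lie}\Gamma$ be equivariant, and suppose that
$v=\psi_{Z'}$ has compact zero set $P$. Let $\mu$ be the moment of the
connection on $\E$, and put $\Theta=1+|\psi|+|v|+|\nabla v|+|\mu(\psi)|$.
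Then there are invariant functions $f\geq1$ such that
\[
\frac{f^2|v|^2}{|df|\,|v|+f\Theta+1}\longrightarrow\infty
\quad\text{at infinity}.
\]
For each of them, the $L^2$-kernel of $D'-ic(fv)$ has finite
$\Gamma$-multiplicities, and its index is $Q_\Gamma(\E,\psi,P)$.
\end{theorem}

All operators below are restricted to sections of weight $\lambda$. They
are essentially self-adjoint by completeness, and inequalities refer to
quadratic forms on compactly supported sections. The letter $C$ denotes
constants independent of the parameter $k$.

\subsection{Deformation}
Put $v=\psi_Z$ and $D_k=D-ikc(v)$ for $k\geq0$. On sections of weight
$\lambda$, Kostant's formula reads
$\nabla_{\zeta_Z}=2\pi i(\lambda-\mu)(\zeta)$. By \eqref{eq:heis}, the
difference $\mu-\lambda-\ell(\phi-\xi_0)$ is $\Lambda$-periodic, hence
bounded. Together with the Lichnerowicz formula this gives
\begin{equation}\label{eq:growth}
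\bigl\|\,|\psi|\,u\bigr\|\leq C\bigl(\|Du\|+\|u\|\bigr).
\end{equation}
The Bochner formula is
\[
D_k^2=D^2+k^2|v|^2-ik\sum_jc(e_j)c(\nabla_{e_j}v)
+4\pi k(\mu-\lambda)(\psi).
\]
Since $|v|+|\nabla v|\leq C(1+|\psi|)$, property (b) of Section
\ref{ss:op} implies
\begin{equation}\label{eq:boch}
D_k^2\geq D^2+k^2|v|^2+k\bigl(4\pi|\psi|^2-C|\psi|-C\bigr).
\end{equation}
By \eqref{eq:growth} and \eqref{eq:boch}, the graph norms of $D_k$ and $D$
are equivalent. So the $D_k$ form a continuous family of Fredholm
operators on a common domain, with compact resolvent. They all have the
$\Gamma$-index of $D_\lambda$.

\subsection{Excision}
Take $R$ so large that the bracket in \eqref{eq:boch} is at least $1$ for
$|\psi|\geq R$, and such that $v\neq0$ on $\{|\psi|=R\}$. Choose $r>0$
with $v\neq0$ on $\{R\leq|\psi|\leq R+2r\}$. Give $Z'=\{|\psi|<R+2r\}$ a
complete invariant metric and a Clifford connection, both unchanged on
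$\{|\psi|\leq R+r\}$. Choose $f$ as in Theorem \ref{thm:Br}, equal to $1$
on this compact set. Put $D'_k=D'-ikc(fv)$. The Bochner formula gives
\[
(D'_k)^2\geq(D')^2+k^2f^2|v|^2-Ck\bigl(|df|\,|v|+f\Theta\bigr).
\]
In particular $D'_k$ has compact resolvent. For large $k$, both $D_k^2$
and $(D'_k)^2$ are bounded below by a function that is at least $-Ck$ on
$\{|\psi|\leq R\}$, at least $k^2/C$ on $\{R\leq|\psi|\leq R+r\}$, and at
least $1$ elsewhere.

Let $\theta$ be an invariant cut-off function, equal to $1$ on
$\{|\psi|\leq R\}$ and supported in $\{|\psi|<R+r\}$. Reverse the grading
over $Z'$, and consider the odd operator
\[
\mathbb D=\begin{pmatrix}D_k&k\theta\\k\theta&-D'_k\end{pmatrix},\qquad
\mathbb D^2=\begin{pmatrix}D_k^2+k^2\theta^2&k\,c(d\theta)\\
-k\,c(d\theta)&(D'_k)^2+k^2\theta^2\end{pmatrix}.
\]
In the three regions, $\mathbb D^2$ is bounded below by $k^2-Ck$, by
$k^2/C-k|d\theta|$, and by $1$. So $\mathbb D$ is invertible for large
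$k$. It is a bounded equivariant perturbation of $D_k\oplus(-D'_k)$, which
has compact resolvent. Hence $D_k$ and $D'_k$ have the same
$\Gamma$-index. Theorem \ref{thm:Br}, applied with the function $kf$,
completes the proof. \qed

\begin{thebibliography}{AMW}

\bibitem[AMM]{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken,
\emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48}
(1998), 445--495.

\bibitem[AMW]{AMW} A.~Alekseev, E.~Meinrenken and C.~Woodward,
\emph{A fixed point formula for loop group actions}, arXiv:math/0005046.
See also \emph{The Verlinde formulas as fixed point formulas},
J. Symplectic Geom. \textbf{1} (2001), 1--46.

\bibitem[At]{At} M.~F.~Atiyah, \emph{Elliptic operators and compact
groups}, Lecture Notes in Math. \textbf{401}, Springer, 1974.

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat
kernels and Dirac operators}, Springer, 1992.

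\bibitem[Br]{Br} M.~Braverman, \emph{Index theorem for equivariant Dirac
operators on noncompact manifolds}, K-Theory \textbf{27} (2002), 61--101.

\bibitem[CGT]{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite
propagation speed, kernel estimates for functions of the Laplace operator,
and the geometry of complete Riemannian manifolds}, J. Differential Geom.
\textbf{17} (1982), 15--53.

\bibitem[FHT]{FHT} D.~Freed, M.~Hopkins and C.~Teleman, \emph{Loop groups
and twisted $K$-theory III}, Ann. of Math. \textbf{174} (2011), 947--1007.

\bibitem[Kn]{Kn} F.~Knop, \emph{Multiplicity free quasi-Hamiltonian
manifolds}, arXiv:1612.03843.

\bibitem[Lo]{Lo} Y.~Loizides, \emph{Index formula for Hamiltonian loop
group spaces}, arXiv:2106.03813.

\bibitem[LMS]{LMS} Y.~Loizides, E.~Meinrenken and Y.~Song, \emph{Spinor
modules for Hamiltonian loop group spaces}, arXiv:1706.07493.

\bibitem[LS1]{LS1} Y.~Loizides and Y.~Song, \emph{Quantization of
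Hamiltonian loop group spaces}, Math. Ann. \textbf{374} (2019), 681--722.

\bibitem[LS2]{LS2} Y.~Loizides and Y.~Song, \emph{Norm-square localization
and the quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.

\bibitem[Me1]{Me1} E.~Meinrenken, \emph{Twisted $K$-homology and
group-valued moment maps}, Int. Math. Res. Not. (2012), no.~20,
4563--4618.

\bibitem[Me2]{Me2} E.~Meinrenken, \emph{Verlinde formulas for nonsimply
connected groups}, arXiv:1706.04045.

\bibitem[MS]{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction
and quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem[MW]{MW} E.~Meinrenken and C.~Woodward, \emph{Hamiltonian loop
group actions and Verlinde factorization}, J. Differential Geom.
\textbf{50} (1998), 417--469.

\bibitem[Pa]{Pa} P.-E.~Paradan, \emph{Localization of the Riemann--Roch
character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

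\bibitem[PV1]{PV1} P.-E.~Paradan and M.~Vergne, \emph{Witten non abelian
localization for equivariant $K$-theory, and the $[Q,R]=0$ theorem},
Mem. Amer. Math. Soc. \textbf{261} (2019), no.~1257.

\bibitem[PV2]{PV2} P.-E.~Paradan and M.~Vergne, \emph{Equivariant Dirac
operators and differentiable geometric invariant theory}, Acta Math.
\textbf{218} (2017), 137--199.

\bibitem[TZ]{TZ} Y.~Tian and W.~Zhang, \emph{An analytic proof of the
geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math.
\textbf{132} (1998), 229--259.

\bibitem[WW]{WW} B.-L.~Wang and H.~Wang, \emph{Localized index and
$L^2$-Lefschetz fixed point formula for orbifolds}, arXiv:1307.2088.

\end{thebibliography}

\end{document}
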